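\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{A short proof of the stability of syzygy bundles on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short and elementary proof of the theorem of Ein, Lazarsfeld and Mustopa that a sufficiently positive line bundle on a surface has a stable syzygy bundle.

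We work over an algebraically closed field $k$ of any characteristic. A globally generated line bundle $L$ on a smooth projective variety $X$ determines a vector bundle $M_L$, its \textit{syzygy bundle}, through the exact sequence
\[ 0 \lra M_L \lra H^0(L)\otimes_k \OO_X \lra L \lra 0 . \]
The fibre of $M_L$ at a point is the space of sections of $L$ vanishing there. The stability of these bundles was first studied on curves \cite{EL}, \cite{Bu}, on projective spaces \cite{Fl}, \cite{Coa}, and on $K3$ and abelian surfaces \cite{Cam}. For the general result, let $A$ be an ample divisor and $P$ any divisor on $X$, and put
\[ L_d = dA+P, \qquad M_d = M_{L_d}. \]

\begin{theoremalpha}[{\cite[Theorem A]{ELM}}]\label{ThmA}
Let $X$ be a smooth projective surface. Then $M_d$ is slope stable with respect to $A$ for all $d \gg 0$.
\end{theoremalpha}

\noindent In other words, $c_1(F)\cdot A/\rk F < c_1(M_d)\cdot A/\rk M_d$ for every subsheaf $F\subseteq M_d$ with $0<\rk F<\rk M_d$.

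We know of three earlier proofs. The original one restricts $M_d$ to a moving family of curves whose degree grows with $d$, and rests on the stability theorem of \cite{EL} for those curves. Mondal \cite{Mo} carries out a similar plan for sheaves of any rank. The closest to ours is that of Rekuski \cite{Re}, who follows Butler \cite{Bu}. He associates a globally generated torsion-free sheaf to a maximal destabilizing subsheaf, cuts it down to rank one using general sections, bounds its sections by binomial estimates in two ranges of degrees, and then studies the monotonicity of these bounds.

The proof below uses no stability theorem on curves and no special choice of destabilizing subsheaf, and after its first step only line bundles appear. Apart from the theorems of Bertini, Serre and Riemann--Roch, it consists of one determinant, one telescoping sum, and the inequality $t(T-t)\ge T-1$ for $1\le t\le T-1$. Keeping track of the constants gives an explicit criterion.

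\begin{corollaryalpha}\label{CorB}
Let $C$ be a smooth connected ample curve of genus $g$ on a smooth projective surface $X$, and let $L$ be a globally generated line bundle. Set
\[ \delta = (L\cdot C)\big((L-K_X)\cdot C\big) - (C^2)\big(L\cdot (L-K_X)+2\chi(\OO_X)-2\big). \]
Then $M_L$ is slope stable with respect to $C$ provided that
\[ L\cdot C \ >\ 1+\tfrac14 (K_X\cdot C)^2+4g^2(C^2)+\max(\delta,0). \]
\end{corollaryalpha}

\noindent A different effective criterion appears in \cite[Theorem 4.3]{Re}. The argument also recovers the following statement, which was conjectured in \cite{ELM} and proved in \cite[Corollary 4.4]{Re}.

\begin{propositionalpha}\label{PropC}
Theorem \ref{ThmA} holds for smooth projective varieties of every dimension $n\ge 2$.
\end{propositionalpha}

The idea is best seen for $L=\OO_{\PP^2}(d)$, where it is due to Coand\u{a} \cite{Coa}. If $F\subseteq M_L$ has rank $r$ and degree $-t$, then a suitable $r\times r$ determinant defines a curve of degree $t$ through $r$ general points. Hence $r\le t(t+3)/2$. If $F$ were destabilizing, we would have $t<d$ and
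\[ \frac{d+3}{2} \ =\ \frac{\rk M_L}{d}\ \le\ \frac{r}{t}\ \le\ \frac{t+3}{2}, \]
which is absurd. On an arbitrary surface there is again a single quadratic polynomial in the degree that governs both ranks, now up to bounded errors, and these errors are too small to matter when $d\gg0$.

The ingredients have a history. The determinant step (Lemma \ref{Det}) is a form of Green's vanishing theorem \cite[3.a.1]{Gr}, and evaluation at general points is Green's idea. Following Coand\u{a}, that theorem was applied to varieties of Picard number one in \cite[Proposition C]{ELM}, \cite{JR} and \cite{Sa}. Bounding sections by summing over hyperplane sections (Lemma \ref{Count}) is a standard device, and it was Rekuski \cite[Lemma 3.2, Corollary 4.4]{Re} who used it for this problem and compared the result with Riemann--Roch. Our contribution is to join these two steps directly, in a form that removes the rest of the work. Both lemmas are proved in full.

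Theorem \ref{ThmA} is proved in Section 1. Section 2, which is not needed for the theorem, contains the proofs of Corollary \ref{CorB} and Proposition \ref{PropC} and recalls an open problem.

\section{Proof of Main Theorem}

We begin with some notation. By Bertini's theorem, there is a smooth connected curve $C\in|mA|$ for some $m>0$. We fix it once and for all, and denote its genus by $g$. Write $\deg D=D\cdot C$ for a divisor $D$ on $X$. This is $m$ times the degree with respect to $A$, so it defines the same notion of stability. Put
\[ c=C^2, \qquad \kappa=K_X\cdot C, \qquad q(t)=\frac{t(t-\kappa)}{2c}. \]

The polynomial $q$ has two relevant properties. First, the adjunction formula $2g-2=c+\kappa$ gives
\begin{equation}\label{Difference}
q(t)-q(t-c)\ =\ t+1-g.
\end{equation}
Second, the two quantities
\[ q(\deg L_d)=\frac{(L_d\cdot A)\big((L_d-K_X)\cdot A\big)}{2A^2}, \qquad
\chi(L_d)=\frac{L_d\cdot(L_d-K_X)}{2}+\chi(\OO_X) \]
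differ by a constant, since each is a polynomial in $d$ that begins with $\frac12(A^2)\,d^2+\big((P-\frac12K_X)\cdot A\big)\,d$. Take $d$ large enough that $L_d$ is globally generated and has no higher cohomology, and set
\[ T=\deg L_d, \qquad N=h^0(L_d)-1. \]
Then $M_d$ has rank $N$ and degree $-T$, and there is a constant $\gamma\ge0$, independent of $d$, such that
\begin{equation}\label{Rank}
N\ \ge\ q(T)-\gamma.
\end{equation}

The theorem follows from two lemmas. The first says that the dual of the determinant of a subsheaf of $M_L$ has many sections.

\begin{lemma}\label{Det}
Let $L$ be a globally generated line bundle, and let $F\subseteq M_L$ be a subsheaf of rank $r\ge1$ with $\det F=\OO_X(-D)$. Then $h^0(D)>r$.
\end{lemma}

\noindent The second limits the number of sections in terms of the degree.

\begin{lemma}\label{Count}
Put $\beta=\kappa^2/(8c)+2g^2$. Then $h^0(D)\le q(\deg D)+\beta$ for every divisor $D$ on $X$.
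\end{lemma}

We deduce the theorem first, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that $F\subseteq M_d$ is a destabilizing subsheaf of rank $r$ and degree $-t$, so that $0<r<N$ and $t/r\le T/N$. Then $t<T$. Writing $\det F=\OO_X(-D)$, we have $h^0(D)\ge2$ by Lemma \ref{Det}, and so $t=\deg D>0$. Now \eqref{Rank} and the two lemmas give
\[ \frac{T-\kappa}{2c}-\frac{\gamma}{T}\ \le\ \frac NT\ \le\ \frac rt\ \le\ \frac{t-\kappa}{2c}+\frac{\beta}{t}. \]
Therefore $(T-t)/(2c)\le(\beta+\gamma)/t$. As $t$ is an integer between $1$ and $T-1$, it follows that
\begin{equation}\label{Final}
T-1\ \le\ t(T-t)\ \le\ 2c(\beta+\gamma).
\end{equation}
The right-hand side does not depend on $d$, so this is impossible for $d\gg0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Det}]
Let $U\subseteq X$ be the open set where $F$ is locally free. Since $F$ is torsion-free, $X\setminus U$ has codimension at least two. Fix a point $x\in U$ at which the map of fibres $F(x)\to H^0(L)$ is injective, and let $W\subseteq H^0(L)$ be its image, of dimension $r$.

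Suppose that $h^0(D)\le r$. Then there are points $y_1,\dots,y_r\in U$ such that no non-zero section in $W$, and no non-zero section in $H^0(D)$, vanishes at all of them. Indeed, vanishing at a general point lowers the dimension of any non-zero space of sections by one. Evaluation at these points defines a map of sheaves of rank $r$,
\[ \varphi:\ F\ \subseteq\ H^0(L)\otimes_k\OO_X\ \lra\ \bigoplus_{i=1}^r L(y_i)\otimes_k\OO_X\ \cong\ \OO_X^{\oplus r}, \]
where $L(y_i)$ is the fibre of $L$ at $y_i$. Its determinant is a section of $\OO_X(D)$ on $U$, and hence on $X$.

This section is non-zero at $x$, because no non-zero element of $W$ vanishes at all the $y_i$. On the other hand $F\subseteq M_L$, so the image of $F(y_i)$ in $H^0(L)$ consists of sections vanishing at $y_i$. Thus the $i$-th row of $\varphi$ is zero at $y_i$, and $\det\varphi$ vanishes at every $y_i$. This contradicts the choice of the points.
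\end{proof}

\begin{proof}[Proof of Lemma \ref{Count}]
Let $t=\deg D$, and let $\ell\ge0$ be the least integer with $t-\ell c<0$. Then $H^0(D-\ell C)=0$. Writing $B_j=\OO_C(D-jC)$, we get from the sequences
\[ 0\lra\OO_X(D-(j+1)C)\lra\OO_X(D-jC)\lra B_j\lra0 \]
and Riemann--Roch on $C$ that
\[ h^0(D)\ \le\ \sum_{j=0}^{\ell-1}h^0(B_j)\ =\ \sum_{j=0}^{\ell-1}(t-jc+1-g)+\sum_{j=0}^{\ell-1}h^1(B_j). \]
By \eqref{Difference}, the first sum on the right telescopes to $q(t)-q(t-\ell c)$. This is at most $q(t)+\kappa^2/(8c)$, the minimum of $q$ being $-\kappa^2/(8c)$. In the second sum the $B_j$ have distinct non-negative degrees. A line bundle of non-negative degree on $C$ has $h^1\le g$, and has $h^1=0$ if its degree exceeds $2g-2$. So the second sum is at most $2g^2$.
\end{proof}

\section{Complements}

Here we make the preceding proof effective, extend it to higher dimensions, and mention a question that it does not answer.

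\subsection{An Effective Bound}
The only facts about $L_d$ used in deriving \eqref{Final} were global generation and the inequality \eqref{Rank}.

\begin{proof}[Proof of Corollary \ref{CorB}]
Use the notation of Section 1, with $A=C$ and with $L$ in place of $L_d$. By hypothesis $T>1+\kappa^2/4\ge\kappa$, so $h^2(L)=h^0(K_X-L)=0$. Hence
\[ N\ \ge\ \chi(L)-1\ =\ q(T)-\frac{\delta}{2c}, \]
and \eqref{Rank} holds with $2c\gamma=\max(\delta,0)$. If $M_L$ were not stable, then \eqref{Final} would read $T-1\le\kappa^2/4+4g^2c+\max(\delta,0)$, contrary to the hypothesis.
\end{proof}

When $C\in|mA|$ and $L=L_d$, the number $\delta$ is independent of $d$. So once $L_d$ is globally generated, the criterion is a linear inequality in $d$.

\subsection{Higher Dimensions}
Lemma \ref{Det} and its proof are valid in any dimension. It remains to allow for a larger error term in Lemma \ref{Count}.

\begin{proof}[Proof of Proposition \ref{PropC}]
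Fix a very ample divisor $H=mA$, and put $c=H^n$ and $\deg D=D\cdot H^{n-1}$. Let $p_X$ be the polynomial such that $p_X(jc)=\chi(\OO_X(jH))$ for all integers $j$. We claim that there is a constant $\beta_X\ge0$ for which
\begin{equation}\label{CountN}
h^0(D)\ \le\ p_X(t)+\beta_X(t+1)^{n-2} \qquad\text{whenever } t=\deg D\ge0.
\end{equation}
For $n=2$ this follows from Lemma \ref{Count}, as $p_X=q+\chi(\OO_X)$. For $n\ge3$, choose a smooth connected $Y\in|H|$, polarized by $H|_Y$. Restriction to $Y$ preserves degrees, and $p_Y(t)=p_X(t)-p_X(t-c)$. With $\ell$ as in the proof of Lemma \ref{Count}, induction on $n$ gives
\[ h^0(D)\ \le\ \sum_{j=0}^{\ell-1}h^0\big(\OO_Y(D-jH)\big)\ \le\ p_X(t)-p_X(t-\ell c)+\ell\,\beta_Y(t+1)^{n-3}. \]
Since $-c\le t-\ell c<0$ and $\ell\le t+1$, the claim follows.

Write $p_X(t)=at^n+bt^{n-1}+\cdots$, where $a>0$. By \eqref{CountN} there is a constant $\beta'$ such that every $D$ of degree $t\ge1$ satisfies
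\[ \frac{h^0(D)}{t}\ \le\ u(t):=at^{n-1}+bt^{n-2}+\beta't^{n-3}. \]
Define $T$ and $N$ as before. By Serre vanishing and Riemann--Roch,
\[ N\ =\ \frac{A^n}{n!}\,d^n+\frac{(P-\frac12K_X)\cdot A^{n-1}}{(n-1)!}\,d^{n-1}+O(d^{n-2}). \]
The same expansion holds for $p_X(T)$, which is the value of the polynomial $e\mapsto\chi(\OO_X(eA))$ at $e=d+(P\cdot A^{n-1})/(A^n)$. Hence $N/T=u(T)+O(T^{n-3})$.

If $M_d$ is not stable, then as in Section 1 we obtain from Lemma \ref{Det} an integer $1\le t\le T-1$ with $N/T\le u(t)$. The function $u$ is eventually increasing and tends to infinity, so $u(t)\le u(T-1)$ when $T$ is large. Thus $u(T)-u(T-1)\le O(T^{n-3})$. But $u(T)-u(T-1)$ is asymptotic to $(n-1)aT^{n-2}$, and this is a contradiction for $d\gg0$.
\end{proof}

\subsection{An Open Problem}
Two strengthenings of Theorem \ref{ThmA} are proposed in \cite[Problem 2.5]{ELM}. The first is stability with respect to an arbitrary polarization. It was asserted in \cite{Sh}, but counterexamples were later given in \cite{DHJS}. In our proof, the relation between $L_d$ and the polarization enters through \eqref{Rank}. We do not know the answer to the second.

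\begin{problem}[Ein--Lazarsfeld--Mustopa]
Suppose that $k$ has positive characteristic. For $d\gg0$, are all Frobenius pull-backs of $M_d$ stable with respect to $A$?
\end{problem}

\noindent For a subsheaf of such a pull-back, the determinant in the proof of Lemma \ref{Det} lies in Frobenius powers of the ideals of the points $y_i$. What is missing is control over the number of conditions that these impose on $|D|$.

\end{document}
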